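\documentclass[a4paper]{amsart}

\usepackage{amssymb,amsmath,amsthm}
\usepackage[english]{babel}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{proposition}{Proposition}[section]
\theoremstyle{definition}
\newtheorem{assumption}{Assumption}[section]
\newtheorem{example}{Example}[section]
\newtheorem{remark}{Remark}[section]

\renewcommand{\leq}{\leqslant}
\renewcommand{\geq}{\geqslant}
\renewcommand{\Re}{\operatorname{Re}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Rd}{\mathbb{R}^d}
\newcommand{\C}{\mathbb{C}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\Dom}{\operatorname{Dom}}
\newcommand{\eps}{\varepsilon}
\newcommand{\ffi}{\varphi}

\begin{document}

\title[A short proof for stochastic solutions]{Stochastic solutions of
evolution equations with memory: a short proof of the Bender--Butko theorem}
\author{Claude}
\date{Autonomous unpublished manuscript}


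\begin{abstract}
Bender and Butko characterized the stochastic solutions of evolution equations
with a general memory kernel and a L\'evy generator in space. We give a short
proof of their full theorem. The kernel enters through a single exponentially
weighted integral, which bounds the relevant power series by a geometric series
and also gives uniqueness and the initial condition. No fixed point theorem,
resolvent theory or functional calculus is used. The proof works under a
strictly weaker assumption on the kernel, which requires no integrability beyond
the first power.
\end{abstract}

\maketitle

\section{Introduction}

Averaging an initial datum over the position of a Brownian particle,
$u(t,x)=\E[u_0(x+B_t)]$, produces a solution of the heat equation. In models of
\emph{anomalous diffusion} the corresponding averages satisfy equations with
memory instead \cite{MK}. Such models can be built from L\'evy processes run with
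the clock of an inverse subordinator \cite{BM}, or from randomly scaled Gaussian
processes such as generalized grey Brownian motion \cite{MM}. The two
constructions are very different, yet they may lead to the same equation.

Bender and Butko \cite{BB} explained this by studying the problem
\begin{equation}\label{eq:evolution}
\begin{aligned}
u(t,x)&=u_0(x)+\int_0^t k(t,s)Lu(s,x)\,ds, && t>0,\quad x\in\Rd,\\
\lim_{t\searrow0}u(t,x)&=u_0(x), && x\in\Rd,
\end{aligned}
\end{equation}
in which $L$ generates a L\'evy process with characteristic exponent $\psi$ and
$k$ need not be a convolution kernel. Their main theorem
\cite[Theorem~2.1]{BB}\footnote{Statements of \cite{BB} are numbered as in the
arXiv version of February 2021.} attaches to $k$ a family of entire functions
$\Phi(t,\cdot)$. It shows that the averages over a process $X$ solve
\eqref{eq:evolution} exactly when each $X_t$ has characteristic function
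$\Phi(t,-\psi(\cdot))$, and it gives conditions under which $X$ can be taken to
be a time-changed L\'evy process.

The proof in \cite{BB} first establishes the integrability, smoothness and decay
of $u$ and applies the Fourier transform to the equation (Proposition~3.1 there).
This leads to a scalar Volterra equation. The iterates of the Volterra operator
are then estimated with power weights that change at every iteration, until some
iterate is a contraction (Lemma~3.1). Banach's theorem, Picard iteration and a
second pass through the estimates identify the solution with $\Phi$
(Corollary~3.1). Later, Bender, Bormann and Butko \cite{BBB} extended the
time-change representations to general semigroups by means of the Hille--Phillips
calculus. Their theorem takes the construction of $\Phi$ from \cite{BB} and does
not include the characterization of all stochastic solutions. We are not aware of
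another proof of the whole theorem.

In this paper we keep the reduction to a scalar equation, which is due to
\cite{BB}, and shorten both the reduction and the solution of that equation. For
the reduction, we write $u_0$ as a superposition of plane waves and let the
superposition concentrate at one frequency. For the scalar equation, we use only
that
\[
\int_0^t|k(t,s)|\,e^{-\sigma(t-s)}\,ds\longrightarrow0\qquad(\sigma\to\infty)
\]
uniformly on bounded time intervals. This follows from the hypothesis of
\cite{BB} by one application of H\"older's inequality, and it replaces all the
iterated estimates.

The tools are classical. Exponential weights in Volterra problems go back to
Bielecki \cite{Bi}. Kernels with little mass near the diagonal are treated through
their resolvents by Gripenberg \cite{Gr}, in \cite[Chapter~9]{GLS} and by Zhang
\cite[Section~2.1]{Zh}; see also Kalinin \cite{Ka} for a recent general theory.
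We use no result of these works, nor of \cite{BB,BBB}. The last part of our proof,
based on the theorems of Bochner and Bernstein, follows the argument of \cite{BB}.

Section~\ref{sec:results} contains the setting and the theorem, followed by two
classes of kernels for which the weaker assumption makes a difference. The proofs
are given in Section~\ref{sec:proofs}.

\section{Evolution equations with memory and their stochastic solutions}
\label{sec:results}

\subsection{General time kernels}

Let $S(\Rd)$ be the Schwartz space, and let $C_\infty(\Rd)$ be the space of
continuous functions vanishing at infinity, with the supremum norm. Functions are
complex-valued.\footnote{The operator $L$ below preserves real functions, so it
makes no difference whether real or complex initial data are used.} For
$g\in L^1(\Rd)$ put
\[
g^\vee(x):=\int_{\Rd}e^{ip\cdot x}g(p)\,dp .
\]
The map $g\mapsto g^\vee$ is a bijection of $S(\Rd)$ and a contraction from
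$L^1(\Rd)$ to $C_\infty(\Rd)$.

Let $\psi:\Rd\to\C$ be a continuous negative definite function (CNDF). Every CNDF
satisfies $\psi(0)\geq0$, $\Re\psi\geq0$ and $|\psi(p)|\leq C(1+|p|^2)$ for some
$C$. The pseudo-differential operator
\begin{equation}\label{eq:L}
Lg^\vee=-(\psi g)^\vee,\qquad g\in S(\Rd),
\end{equation}
is closable in $C_\infty(\Rd)$, and $(L,\Dom(L))$ denotes its closure; see
\cite{Ja} for these facts. A L\'evy process $Y$ has characteristic exponent $\psi$
if $\E[e^{ip\cdot Y_t}]=e^{-t\psi(p)}$. As usual, its paths are c\`adl\`ag.

\begin{assumption}\label{ass:psi}
The CNDF $\psi$ satisfies $\psi(0)=0$, and initial data are taken from $S(\Rd)$.
\end{assumption}

Throughout, $k:(0,\infty)^2\to\R$ is Borel measurable. The hypothesis of \cite{BB}
is that, for some $\alpha^*\in[0,1)$ and $\eps>0$,
\begin{equation}\label{eq:BB}
K_T:=\sup_{0<t\leq T}t^{\alpha^*-\frac1{1+\eps}}
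\|k(t,\cdot)\|_{L^{1+\eps}((0,t))}<\infty\qquad\text{for all }T>0 .
\end{equation}
We shall see that it implies the following one.

\begin{assumption}\label{ass:k}
For every $T>0$,
\[
\eta_T(\sigma):=\sup_{0<t\leq T}\int_0^t|k(t,s)|\,e^{-\sigma(t-s)}\,ds
\longrightarrow0\qquad\text{as }\sigma\to\infty .
\]
\end{assumption}

Let $X=(X_t)_{t\geq0}$ be an $\Rd$-valued process with $X_0=0$ almost surely. As
in \cite{BB}, we say that $X$ \emph{provides a stochastic solution} to
\eqref{eq:evolution} if, for each $u_0\in S(\Rd)$, the function
\begin{equation}\label{eq:u}
u(t,x):=\E[u_0(x+X_t)]
\end{equation}
solves \eqref{eq:evolution}. This means that $u(t,\cdot)\in\Dom(L)$ for all $t$,
that the Lebesgue integrals in \eqref{eq:evolution} exist, and that both
identities hold pointwise. No regularity of $X$ in time is assumed.

A smooth function $F$ on $(0,\infty)$ is \emph{completely monotone} if
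$(-1)^nF^{(n)}\geq0$ for all $n\geq0$. A \emph{Bernstein function} is a smooth
function $f\geq0$ on $(0,\infty)$ with completely monotone derivative. We use
three standard facts from \cite[Chapters~1 and~3]{SSV}.
\begin{itemize}
\item[(B1)] A completely monotone $F$ with $F(0+)=1$ is the Laplace transform of a
probability measure on $[0,\infty)$ (Bernstein's theorem).
\item[(B2)] If $F$ is completely monotone with $F(0+)<\infty$ and $f$ is a
Bernstein function, then $F\circ f$ is completely monotone.
\item[(B3)] A Bernstein function has an extension that is continuous on
$\{\Re z\geq0\}$ and holomorphic on $\{\Re z>0\}$. We denote it by the same letter.
\end{itemize}

Under condition \eqref{eq:BB}, the next statement is \cite[Theorem~2.1]{BB}.

\begin{theorem}\label{thm:main}
Let Assumption~\ref{ass:psi} hold, and let $k$ satisfy \eqref{eq:BB} or, more
generally, Assumption~\ref{ass:k}. Set $c_0\equiv1$ and, for $n\geq1$,
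\begin{equation}\label{eq:cn}
c_n(0):=0,\qquad c_n(t):=\int_0^tk(t,s)c_{n-1}(s)\,ds,\quad t>0 .
\end{equation}
These integrals exist, and for each $t\geq0$ the series
\begin{equation}\label{eq:Phi}
\Phi(t,\lambda):=\sum_{n=0}^\infty c_n(t)\lambda^n
\end{equation}
defines an entire function of $\lambda$. Furthermore:

\smallskip
\noindent\textup{(i)} A process $X$ provides a stochastic solution to
\eqref{eq:evolution} if and only if
\begin{equation}\label{eq:char}
\E\big[e^{ip\cdot X_t}\big]=\Phi(t,-\psi(p)),\qquad p\in\Rd,\quad t\geq0 .
\end{equation}
Such a process exists if and only if $\Phi(t,-\psi(\cdot))$ is positive definite
for every $t\geq0$.

\smallskip
\noindent\textup{(ii)} Suppose that $\Phi(t,-\cdot)$ is completely monotone on
$(0,\infty)$ for every $t\geq0$. Then there are random variables $A(t)\geq0$ with
Laplace transforms $\Phi(t,-\cdot)$. For any such family, and any L\'evy process
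$Y$ with characteristic exponent $\psi$ independent of it, $(Y_{A(t)})_{t\geq0}$
provides a stochastic solution to \eqref{eq:evolution}.

\smallskip
\noindent\textup{(iii)} In the situation of \textup{(ii)}, suppose that
$\psi=f\circ\widetilde\psi$ for a Bernstein function $f$ and a CNDF
$\widetilde\psi$. Then there are random variables $\widetilde A(t)\geq0$ with
Laplace transforms $\Phi(t,-f(\cdot))$. For any such family, and any L\'evy
process $\widetilde Y$ with characteristic exponent $\widetilde\psi$ independent
of it,\footnote{One may allow $\widetilde\psi(0)>0$, that is, a killed process
$\widetilde Y$. Then $f$ vanishes on $[0,\widetilde\psi(0)]$ and hence everywhere,
so $\widetilde A(t)=0$ almost surely and the killing is never seen.}
$(\widetilde Y_{\widetilde A(t)})_{t\geq0}$ provides a stochastic solution to
\eqref{eq:evolution}.
\end{theorem}

\begin{remark}
Splitting the integral at $s=(t-h)^+$ shows that Assumption~\ref{ass:k} holds
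exactly when, for each $T>0$, the quantity
$\sup_{0<t\leq T}\int_{(t-h)^+}^t|k(t,s)|\,ds$ is finite for $h=T$ and tends to
$0$ as $h\searrow0$. It is thus a pointwise version of the condition
$|k|\in\mathcal K_0$ of \cite{Zh}. Finiteness alone is not enough: for
$k(t,s)=1/t$ one has $c_n(t)=1$ for all $n$ and $t>0$, so \eqref{eq:Phi} is not
entire.
\end{remark}

\subsection{Homogeneous kernels and convolution kernels}

For the two families of kernels singled out in \cite{BB}, plain integrability
suffices. This is not needed for the proof of Theorem~\ref{thm:main}.

\begin{proposition}\label{prop:kernels}
Assumption~\ref{ass:k} holds in each of the following cases.

\noindent\textup{(i)} $k(t,tr)=t^{\beta-1}k(1,r)$ for all $t>0$ and $r\in(0,1)$,
where $\beta>0$ and $k(1,\cdot)\in L^1((0,1))$.

\noindent\textup{(ii)} $k(t,s)=\mathfrak K(t-s)$ for $0<s<t$, where
$\mathfrak K\in L^1_{\mathrm{loc}}([0,\infty))$.
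\end{proposition}

\begin{example}
Let $\mathfrak K(r)=r^{-1}(\log r)^{-2}$ for $0<r<1/2$, and $\mathfrak K(r)=0$
otherwise. This function is integrable, but lies in no $L^{1+\eps}((0,1))$. Hence
the convolution kernel $\mathfrak K(t-s)$ and the homogeneous kernels
$t^{\beta-1}\mathfrak K(1-s/t)$, $\beta>0$, satisfy Assumption~\ref{ass:k} and
violate \eqref{eq:BB}.
\end{example}

\section{Proofs for Section~\ref{sec:results}}\label{sec:proofs}

\subsection{Proof of Theorem~\ref{thm:main}}

We first check that \eqref{eq:BB} implies Assumption~\ref{ass:k}. Put
$\delta:=\eps/(1+\eps)$ and $\theta:=\min\{\delta,1-\alpha^*\}>0$. For $\sigma>0$
we have $\int_0^te^{-\sigma r/\delta}\,dr\leq\min\{t,1/\sigma\}$ and
$\min\{t,1/\sigma\}^\delta\leq t^{\delta-\theta}\sigma^{-\theta}$. So, for
$0<t\leq T$, H\"older's inequality with exponents $1+\eps$ and $1/\delta$ gives
\[
\int_0^t|k(t,s)|\,e^{-\sigma(t-s)}\,ds
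\leq K_T\,t^{1-\delta-\alpha^*}\,t^{\delta-\theta}\sigma^{-\theta}
\leq K_T\,T^{1-\alpha^*-\theta}\,\sigma^{-\theta},
\]
which tends to $0$ as $\sigma\to\infty$.

From now on we use only Assumption~\ref{ass:k}, in the form
\begin{equation}\label{eq:key}
\int_0^t|k(t,s)|\,e^{\sigma s}\,ds\leq\eta_T(\sigma)\,e^{\sigma t},
\qquad 0<t\leq T .
\end{equation}
In particular, $k(t,\cdot)$ is integrable on $(0,t)$.

\begin{lemma}\label{lem:volterra}
The functions $c_n$ are well defined and Borel measurable, and the series
\eqref{eq:Phi} converges for all $t\geq0$ and $\lambda\in\C$. For each $\lambda$,
the function $h=\Phi(\cdot,\lambda)$ is the only locally bounded function on
$[0,\infty)$ such that
\begin{equation}\label{eq:volterra}
h(0)=1,\qquad h(t)=1+\int_0^t\lambda k(t,s)h(s)\,ds,\quad t>0 .
\end{equation}
Here only the integrands, and not $h$ itself, are required to be measurable.
\end{lemma}

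\begin{proof}
Fix $T>0$ and $\lambda\in\C$. Choose $\sigma>0$ so large that
$\eta:=\eta_T(\sigma)$ is finite and $|\lambda|\eta\leq1/2$. By \eqref{eq:key} and
induction, $c_n$ exists on $[0,T]$, is Borel measurable by Fubini's theorem, and
satisfies $|c_n(t)|\leq\eta^ne^{\sigma t}$. Hence
\[
|c_n(t)\lambda^n|\leq2^{-n}e^{\sigma T},\qquad 0\leq t\leq T .
\]
So \eqref{eq:Phi} converges uniformly on $[0,T]$ to a bounded function, and
termwise integration against $\lambda k(t,\cdot)$ gives \eqref{eq:volterra}.

If $v$ is the difference of two locally bounded solutions, then $v(0)=0$ and
$M:=\sup_{0\leq t\leq T}e^{-\sigma t}|v(t)|$ is finite. By \eqref{eq:key},
$|v(t)|\leq|\lambda|\eta Me^{\sigma t}$ on $[0,T]$. Thus $M\leq M/2$, so $M=0$.
\end{proof}

The lemma contains the assertions of the theorem about $c_n$ and $\Phi$. We turn
to the three remaining parts.

\begin{proof}[Proof of \textup{(i)}]
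Formula \eqref{eq:L} extends to every $g\in L^1(\Rd,(1+|p|^2)\,dp)$. Indeed,
$S(\Rd)$ is dense in this space, the maps $g\mapsto g^\vee$ and
$g\mapsto(\psi g)^\vee$ are continuous from it to $C_\infty(\Rd)$, and $L$ is
closed.

Let $\ffi_t$ be the characteristic function of $X_t$, and write $u_0=g^\vee$ with
$g\in S(\Rd)$. By Fubini's theorem, the function \eqref{eq:u} is
$u(t,\cdot)=(\ffi_tg)^\vee$. Since $|\ffi_t|\leq1$, it lies in $\Dom(L)$, and
$Lu(t,\cdot)=-(\psi\ffi_tg)^\vee$. The first line of \eqref{eq:evolution}
therefore reads
\begin{equation}\label{eq:waves}
\int_{\Rd}e^{ip\cdot x}\big(\ffi_t(p)-1\big)g(p)\,dp
=-\int_0^tk(t,s)\int_{\Rd}e^{ip\cdot x}\psi(p)\ffi_s(p)g(p)\,dp\,ds .
\end{equation}

Suppose that $X$ provides a stochastic solution, and fix $q\in\Rd$. In
\eqref{eq:waves} take $x=0$, and let $g$ be a smooth probability density supported
in $\{|p-q|\leq1/j\}$, $j\geq1$. The inner integral on the right is bounded by
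$\max_{|p-q|\leq1}|\psi(p)|$. For every $s$ it tends to $\psi(q)\ffi_s(q)$ as
$j\to\infty$, because $\psi\ffi_s$ is continuous. Likewise, the left side tends to
$\ffi_t(q)-1$. By dominated convergence, the bounded function $h(t):=\ffi_t(q)$
satisfies \eqref{eq:volterra} with $\lambda=-\psi(q)$. Lemma~\ref{lem:volterra}
gives \eqref{eq:char}.

Conversely, suppose that \eqref{eq:char} holds. Then $\ffi_s(p)$ is Borel
measurable in $(s,p)$, and $h(t)=\ffi_t(p)$ satisfies \eqref{eq:volterra} with
$\lambda=-\psi(p)$. Multiply this equation by $e^{ip\cdot x}g(p)$ and integrate
over $p$. Fubini's theorem, with majorant $|k(t,s)|\,|\psi(p)g(p)|$, gives
\eqref{eq:waves}. For $0<t\leq1$, we deduce from \eqref{eq:waves} and from
\eqref{eq:key} with $\sigma=1/t$ that
\[
|u(t,x)-u_0(x)|\leq\|\psi g\|_{L^1}\int_0^t|k(t,s)|\,ds
\leq e\,\|\psi g\|_{L^1}\,\eta_1(1/t).
\]
This tends to $0$ as $t\searrow0$, so $X$ provides a stochastic solution.

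Finally, $\Phi(t,-\psi(\cdot))$ is continuous and equals $1$ at the origin. By
Bochner's theorem, it is the characteristic function of a probability measure
$\mu_t$ if and only if it is positive definite. If this holds for all $t$, then
$\mu_0=\delta_0$, and the coordinate process under $\bigotimes_{t\geq0}\mu_t$
satisfies \eqref{eq:char}.
\end{proof}

\begin{proof}[Proof of \textup{(ii)} and \textup{(iii)}]
Part (ii) is the case $f(z)=z$, $\widetilde\psi=\psi$ of (iii). In (iii), $f$ is
nonnegative and nondecreasing on $[0,\infty)$ and
$f(\widetilde\psi(0))=\psi(0)=0$, so $f(0)=0$. Thus $\Phi(t,-f(\cdot))$ tends to
$1$ at $0$, and it is completely monotone by (B2). By (B1) it is the Laplace
transform of a random variable $\widetilde A(t)\geq0$. The whole family and an
independent $\widetilde Y$ can be realized on a product space.

For any such family, $\widetilde A(0)=0$ almost surely, and
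\[
\E\big[e^{-z\widetilde A(t)}\big]=\Phi(t,-f(z)),\qquad\Re z\geq0 .
\]
Indeed, the two sides agree for $z>0$, and by (B3) both are holomorphic in the
open half-plane and continuous on its closure. Conditioning on $\widetilde A(t)$
and taking $z=\widetilde\psi(p)$, we get
\[
\E\big[e^{ip\cdot\widetilde Y_{\widetilde A(t)}}\big]
=\E\big[e^{-\widetilde\psi(p)\widetilde A(t)}\big]=\Phi(t,-\psi(p)).
\]
Now (i) applies, and the proof of Theorem~\ref{thm:main} is complete.
\end{proof}

\subsection{Proof of Proposition~\ref{prop:kernels}}

In case (i), substitute $s=tr$ and use $t^\beta e^{-at}\leq\min\{T,\beta/a\}^\beta$
for $0<t\leq T$ and $a>0$. This gives
\[
\eta_T(\sigma)\leq\int_0^1|k(1,r)|\,
\min\Big\{T,\frac{\beta}{\sigma(1-r)}\Big\}^\beta dr .
\]
In case (ii), $\eta_T(\sigma)=\int_0^T|\mathfrak K(r)|\,e^{-\sigma r}\,dr$. Both
integrals tend to $0$ as $\sigma\to\infty$, by dominated convergence. \qed

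\end{document}
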